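\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ld}{\backslash}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Universally flexible loops that are not middle Bol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Kinyon asked whether a finite loop whose loop isotopes are all
flexible must be middle Bol. We construct a counterexample of order $64$, and
infinitely many others, by multiplying some products in a group of nilpotency
class two by a central involution. For universally flexible loops that are
associative modulo the center, we show that the failure of the middle Bol law
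is always measured by an alternating form, and that the orders of the
counterexamples are precisely the multiples of $64$. No centrally nilpotent
counterexample has odd order.
\end{abstract}

\maketitle

\section{Introduction}

Every group satisfies the flexible law $(xy)x=x(yx)$ and the law
$(xy)^{-1}=y^{-1}x^{-1}$. In loops, both laws become much stronger when they
are imposed on all loop isotopes. The first then defines \emph{universally
flexible loops}, also known as loops with universal elasticity. The second
defines \emph{middle Bol loops}, which go back to Belousov \cite{Belousov} and
correspond to one of the three Bol closure conditions for $3$-nets. We are
interested in whether the first class is contained in the second.

In $1991$, Shelekhov \cite{Shelekhov} proved that this is so for analytic local
loops. (The reverse inclusion fails; see \cite{DS} for the smooth theory.) The
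algebraic study of universally flexible loops, and their comparison with middle
Bol loops, was taken up by Syrbu \cite{Syrbu94}, \cite{Syrbu96}. At the
conference Loops~'03, Kinyon asked whether there is a \emph{finite} universally
flexible loop that is not middle Bol \cite{Problems}. To our knowledge, the
question has remained open.

In this paper we show that such loops exist. The smallest of our examples has
order $64$ and is displayed in Figure \ref{Fg:Loop}.

The method comes from Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV}. They explained
Cs\"org\H{o}'s loop of nilpotency class three with commuting inner mappings
\cite{Csorgo} as a modification of a group of nilpotency class two, in which
some products are multiplied by a central involution. They showed that a
multilinear form with values in a group of exponent two lies behind such a
modification, and that loops can in turn be built from forms. We follow the
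same plan with different conditions and different forms.

In Section \ref{Sc:Extensions} we restate both properties as closure conditions
and work out what they mean for central extensions. For an extension of a group
they become two linear conditions on the cocycle, which differ only by a
commutator. In Section \ref{Sc:Construction} we start with an alternating form
over the two-element field and find a cocycle for which the difference between
the two conditions is exactly this form. A trilinear correction then makes the
loop universally flexible, and the middle Bol law has to fail (Theorem
\ref{Th:Construction}).

The remaining sections show that the main features of the examples are forced.
Suppose that $Q$ is universally flexible and $Q/Z(Q)$ is a group. We prove in
Section \ref{Sc:Consequences} that $(xy)^{-1}$ and $y^{-1}x^{-1}$ differ by an
alternating form whose values have order at most two, and that $Q$ is middle
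Bol exactly when the form vanishes (Theorem \ref{Th:Form}). If it does not
vanish and $Q$ is finite, then $64$ divides $|Q|$ (Theorem \ref{Th:Orders}). In
Section \ref{Sc:Odd} we drop the assumption on $Q/Z(Q)$ and obtain a finite
counterpart of Shelekhov's theorem: a universally flexible nilpotent loop of
odd order is middle Bol (Theorem \ref{Th:Odd}). Some questions that we could
not answer are collected at the end.

None of the proofs depends on machine computation.

\subsection{Background on loops}

A \emph{loop} is a set $Q$ with a multiplication that has a neutral element $1$
and for which all mappings $y\mapsto xy$ and $y\mapsto yx$ are bijective. The
divisions are defined by $x(x\ld y)=y=(y/x)x$. We refer to \cite{Bruck} for the
basic theory.

A loop is \emph{flexible} if it satisfies $(xy)x=x(yx)$. In a flexible loop,
$xy=1$ implies $x(yx)=x$, so every $x$ has a two-sided inverse $x^{-1}$. A loop
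has the \emph{antiautomorphic inverse property} (AAIP) if it has two-sided
inverses and satisfies $(xy)^{-1}=y^{-1}x^{-1}$.

For $a$, $b\in Q$, the \emph{principal isotope} $Q_{a,b}$ is the set $Q$ with
the multiplication
\begin{displaymath}
    x\circ y=(x/b)(a\ld y).
\end{displaymath}
It is a loop with neutral element $ab$, and every loop isotopic to $Q$ is
isomorphic to some $Q_{a,b}$. Thus $Q$ is \emph{universally flexible} if every
$Q_{a,b}$ is flexible, and \emph{middle Bol} if every $Q_{a,b}$ has the AAIP.

The \emph{center} $Z(Q)$ is the normal subloop formed by the elements that
commute and associate with all elements of $Q$. A loop is \emph{(centrally)
nilpotent of class at most $n$} if factoring out the center $n$ times leaves
the trivial loop.

\section{Central extensions}\label{Sc:Extensions}

\subsection{Closure conditions}

It is classical that identities holding in all isotopes amount to the closure
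of certain figures in the associated $3$-net \cite{AS}, \cite{Belousov}. We
describe the two figures that we need in terms of the multiplication table.

A \emph{rectangle} in a loop $P$ is a quadruple $R=(a,a';b,b')$ of elements of
$P$. Its \emph{entries} are, in this order, $ab$, $a'b$, $ab'$, $a'b'$. It is
\emph{symmetric about $e$} if $a'b=ab'=e$, and \emph{symmetric} if this holds
for some $e$. The rectangles symmetric about $e$ are therefore those of the form
\begin{equation}\label{Eq:Symmetric}
    (r,\,e/s;\,s,\,r\ld e),\qquad r,\,s\in P.
\end{equation}
A pair of rectangles is \emph{matched} if their first three entries agree. A
matched pair \emph{closes} if the fourth entries agree, too. A matched pair
\begin{displaymath}
    R_1=(a,a';d,d'),\qquad R_2=(c,c';b,b')
\end{displaymath}
is \emph{elastic} if $a'b=ab'$. In an elastic pair we can choose $a$, $a'$, $b$
and the first entry $w$ freely, and then
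\begin{equation}\label{Eq:Elastic}
    b'=a\ld(a'b),\quad d=a\ld w,\quad c=w/b,\quad c'=(a'd)/b,\quad d'=a\ld(cb').
\end{equation}

\begin{lemma}\label{Lm:Closure}
Let $P$ be a loop. Then:
\begin{enumerate}
\item[(i)] $P$ is universally flexible if and only if every elastic pair closes,
\item[(ii)] $P_{a,b}$ has the AAIP if and only if every matched pair of
rectangles symmetric about $e=ab$ closes, that is, if and only if there is
$\sigma:P\to P$ such that
\begin{equation}\label{Eq:Sigma}
    (e/s)(r\ld e)=\sigma(rs)\quad\text{for all $r$, $s\in P$.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the elastic pair \eqref{Eq:Elastic} and let $x=a'b=ab'$. In
$P_{a,b}$ we have $x\circ w=a'd$ and $w\circ x=cb'$. Hence $x\circ(w\circ
x)=a'd'$ and $(x\circ w)\circ x=c'b'$. The elements $a$, $b$, $x$, $w$ are
arbitrary.

(ii) In $P_{a,b}$ we have $(rb)\circ(as)=rs$. The right inverse of $rb$ is thus
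$a(r\ld e)$, the left inverse of $as$ is $(e/s)b$, and
\begin{displaymath}
    ((e/s)b)\circ(a(r\ld e))=(e/s)(r\ld e).
\end{displaymath}
If $P_{a,b}$ has the AAIP, its inversion therefore satisfies \eqref{Eq:Sigma}.
Conversely, assume \eqref{Eq:Sigma}. The cases $s=b$ and $r=a$ show that
$\sigma(x)$ is both the right and the left inverse of $x$, and then
\eqref{Eq:Sigma} is the AAIP.
\end{proof}

\subsection{Conditions on the cocycle}

Let $P$ be a loop and $(Z,+)$ an abelian group. A \emph{cocycle} is a mapping
$\mu:P\times P\to Z$ with $\mu(x,1)=\mu(1,x)=0$ for all $x$. It determines the
loop $P\times_\mu Z$ on $P\times Z$ by
\begin{displaymath}
    (x,i)(y,j)=(xy,\,i+j+\mu(x,y)).
\end{displaymath}
We identify $Z$ with the central subgroup $1\times Z$. Conversely, if $Z\le
Z(Q)$, a transversal to $Z$ containing $1$ yields an isomorphism $Q\cong
(Q/Z)\times_\mu Z$ for some cocycle $\mu$.

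For any $\varphi:P\times P\to Z$ and $R=(a,a';b,b')$, let
\begin{displaymath}
    \varphi[R]=\varphi(a,b)-\varphi(a',b)-\varphi(a,b')+\varphi(a',b').
\end{displaymath}
Call $\varphi$ \emph{elastic} if $\varphi[R_1]=\varphi[R_2]$ for every elastic
pair $(R_1,R_2)$ in $P$.

\begin{lemma}\label{Lm:Extension}
Let $Q=P\times_\mu Z$. Then:
\begin{enumerate}
\item[(i)] if a matched pair in $Q$ projects onto $(R_1,R_2)$, the
$Z$-coordinates of its fourth entries differ by $\mu[R_1]-\mu[R_2]$,
\item[(ii)] $Q$ is universally flexible if and only if $P$ is universally
flexible and $\mu$ is elastic,
\item[(iii)] $Q$ is middle Bol if and only if $P$ is middle Bol and
$\mu[R_1]=\mu[R_2]$ for every matched pair of symmetric rectangles in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a rectangle in $Q$ projects onto $R$ and its entries have $Z$-coordinates
$i_1$, \dots, $i_4$, then $i_1-i_2-i_3+i_4=\mu[R]$. This gives (i).

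By \eqref{Eq:Elastic}, every elastic pair in $P$ lifts to an elastic pair in
$Q$. By \eqref{Eq:Symmetric}, a matched pair of rectangles symmetric about $e$
is given by $e$ and two factorizations $rs=r_1s_1$ of one element. It therefore
lifts to a matched pair symmetric about any prescribed preimage of $e$. Now
(ii) and (iii) follow from (i) and Lemma \ref{Lm:Closure}.
\end{proof}

\subsection{Modifications of groups}

Let now $P=G$ be a group. If $Z$ is generated by an involution $h$, then
$G\times_\mu Z$ is the group $G\times Z$ with some of its products multiplied
by $h$. This is the situation of \cite{DV}.

Extend $\mu$ biadditively to the group ring $\mathbb ZG$, and write $\bar
v=v-1$ for $v\in G$. The \emph{defect} of $\mu$ is the mapping $\Delta:G^4\to
Z$ given by
\begin{equation}\label{Eq:Defect}
    \Delta(a,b,v,g)=\mu(a\bar vg,\,g^{-1}\bar vb)-\mu(a\bar v,\,\bar vb).
\end{equation}

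\begin{proposition}\label{Pr:Group}
Let $G$ be a group and $Q=G\times_\mu Z$. Then $Q$ is universally flexible if
and only if
\begin{equation}\label{Eq:E}
    \mu(a\bar vg,\,\bar vb)=\mu(a\bar v,\,g\bar vb)
    \quad\text{for all $a$, $b$, $v$, $g\in G$,}
\end{equation}
and $Q$ is middle Bol if and only if $\Delta=0$.
\end{proposition}
\begin{proof}
Every matched pair in a group closes, and we have $\mu[(a,a';b,b')] =
\mu(a'-a,b'-b)$. The elastic pairs in $G$ are
\begin{displaymath}
    (a,\,av;\,gb,\,gvb),\qquad (ag,\,avg;\,b,\,vb),
\end{displaymath}
and the matched pairs of symmetric rectangles are
\begin{equation}\label{Eq:BolPair}
    (a,\,av;\,b,\,vb),\qquad (ag,\,avg;\,g^{-1}b,\,g^{-1}vb).
\end{equation}
It remains to apply Lemma \ref{Lm:Extension}.
\end{proof}

\begin{corollary}\label{Cr:ClassTwo}
A loop of nilpotency class at most two is universally flexible if and only if
it is middle Bol.
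\end{corollary}
\begin{proof}
When $G$ is abelian, replacing $b$ with $g^{-1}b$ turns \eqref{Eq:E} into
$\Delta=0$.
\end{proof}

\section{Constructing loops from alternating forms}\label{Sc:Construction}

Throughout this section, $V$ is a vector space over $\mathbb F_2$ with basis
$e_1$, \dots, $e_n$, and $\form{-}{-}$ is a nonzero alternating bilinear form
on $V$. The coordinates of $x\in V$ and $X\in V\otimes V$ are denoted by $x_i$
and $X_{ij}$, and $X^T$ is the transpose of $X$.

\subsection{Constructing $G$ and $\mu$}

Let $A=\mathbb F_2\oplus V\oplus(V\otimes V)$ be the tensor algebra of $V$
modulo tensors of degree at least three. Since
\begin{displaymath}
    (1+x+X)(1+y+Y)=1+(x+y)+(X+Y+x\otimes y),
\end{displaymath}
the set
\begin{displaymath}
    G=\{1+x+X;\;X_{ij}+X_{ji}=x_ix_j\text{ for all }i<j\}
\end{displaymath}
is a group of nilpotency class two and order $2^{n(n+3)/2}$. (It is the
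familiar image of a free group under the truncated Magnus embedding.) The
defining condition can be written as
\begin{equation}\label{Eq:InG}
    X+X^T=x\otimes x+\sum_i x_i\,e_i\otimes e_i.
\end{equation}

Define a symmetric bilinear form on $V\otimes V$ by
\begin{displaymath}
    (p\otimes q\mid r\otimes s)=\form pr\form qs,
\end{displaymath}
and note that $(X\mid Y^T)=(X^T\mid Y)$. Let $f:V^3\to\mathbb F_2$ be any
trilinear form such that
\begin{equation}\label{Eq:f}
    f(x,y,x)=\sum_i x_i\form{e_i}{x}\form{e_i}{y}
    \quad\text{for all $x$, $y\in V$.}
\end{equation}
One possibility is $f(x,y,z)=\sum_i x_i\form{e_i}{y}\form{e_i}{z}$. Define a
bilinear form $\mu$ on $A$ by
\begin{equation}\label{Eq:Mu}
    \mu(\alpha+x+X,\,\alpha'+y+Y)=(X\mid Y)+\sum_{i,j}X_{ij}f(e_i,e_j,y).
\end{equation}
The restriction of $\mu$ to $G\times G$ is a cocycle. As $\mu$ is bilinear, the
expressions in \eqref{Eq:Defect} and \eqref{Eq:E} can be evaluated in $A$
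rather than in $\mathbb ZG$.

\begin{theorem}\label{Th:Construction}
The loop $Q=G\times_\mu\mathbb F_2$ is universally flexible and of nilpotency
class three. None of its loop isotopes has the AAIP. In particular, $Q$ is not
middle Bol.
\end{theorem}
\begin{proof}
Let $a$, $b$, $v$, $g\in G$, where $v=1+x+X$, and let $p$, $q$, $y$ be the
$V$-components of $a$, $b$, $g$, respectively. Put
\begin{displaymath}
    \xi=a\bar v=x+X+p\otimes x,\qquad \eta=\bar vb=x+X+x\otimes q.
\end{displaymath}
Then $\xi g=\xi+x\otimes y$ and $g\eta=g^{-1}\eta=\eta+y\otimes x$. The
difference of the two sides of \eqref{Eq:E} is therefore
\begin{align*}
    \varepsilon&=\mu(x\otimes y,\eta)+\mu(\xi,y\otimes x)\\
    &=(x\otimes y\mid X+x\otimes q)+f(x,y,x)+(X+p\otimes x\mid y\otimes x).
\end{align*}
The terms with $p$ and $q$ vanish because $\form xx=0$. For the same reason,
$(x\otimes x\mid x\otimes y)=0$. By \eqref{Eq:InG} and \eqref{Eq:f},
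\begin{displaymath}
    \varepsilon=(X+X^T\mid x\otimes y)+f(x,y,x)
    =\sum_ix_i\form{e_i}x\form{e_i}y+f(x,y,x)=0.
\end{displaymath}
Hence $Q$ is universally flexible, by Proposition \ref{Pr:Group}.

On the other hand,
\begin{equation}\label{Eq:DefectIsForm}
\begin{split}
    \Delta(a,b,v,g)&=\mu(\xi+x\otimes y,\,\eta+y\otimes x)-\mu(\xi,\eta)\\
    &=\varepsilon+(x\otimes y\mid y\otimes x)=\form xy^2=\form xy.
\end{split}
\end{equation}
Choose $v$, $g$ with $\form xy=1$. The rectangles \eqref{Eq:BolPair} are
symmetric about $avb$, which can be any element of $G$. Lifting them as in
Lemma \ref{Lm:Extension}, we find for each $e\in Q$ a matched pair symmetric
about $e$ that does not close. By Lemma \ref{Lm:Closure}, no isotope of $Q$ has
the AAIP.

The nilpotency class of $Q$ is at most three by construction, and at least
three by Corollary \ref{Cr:ClassTwo}.
\end{proof}

\subsection{An example of order $64$}\label{Ss:Example}

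Let $n=2$ and $\form xy=x_1y_2+x_2y_1$. The right hand side of \eqref{Eq:f} is
$x_1x_2(y_1+y_2)$, so we can take $f(x,y,z)=x_1(y_1+y_2)z_2$. Identify
$(1+x+X,i)\in Q$ with the vector $(x_1,x_2,X_{11},X_{22},X_{12},i)$, and recall
that $X_{21}=X_{12}+x_1x_2$. The loop of Theorem \ref{Th:Construction} then
becomes the loop $Q_{64}$ of Figure \ref{Fg:Loop}.

\begin{figure}[ht]
\begin{displaymath}
\begin{array}{|l|}
\hline
Q_{64}=(\mathbb F_2)^6,\quad (a_1,\dots,a_6)(b_1,\dots,b_6)=(c_1,\dots,c_6),\text{ where}\\
\quad c_1=a_1+b_1\\
\quad c_2=a_2+b_2\\
\quad c_3=a_3+b_3+a_1b_1\\
\quad c_4=a_4+b_4+a_2b_2\\
\quad c_5=a_5+b_5+a_1b_2\\
\quad c_6=a_6+b_6+a_3b_4+a_4b_3+a_5b_1b_2+a_1a_2b_5+(a_3+a_5)b_2\\
\hline
\end{array}
\end{displaymath}
\caption{A universally flexible loop that is not middle Bol}\label{Fg:Loop}
\end{figure}

The failure of the AAIP can be seen directly. For $x=(1,0,0,0,0,0)$ and
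$y=(0,1,0,0,0,0)$ we have
\begin{gather*}
    x^{-1}=(1,0,1,0,0,0),\quad y^{-1}=(0,1,0,1,0,0),\quad xy=(1,1,0,0,1,0),\\
    (xy)^{-1}=(1,1,1,1,0,0),\qquad y^{-1}x^{-1}=(1,1,1,1,0,1).
\end{gather*}

\section{Consequences of universal flexibility}\label{Sc:Consequences}

We now show that the defect always looks as in \eqref{Eq:DefectIsForm}. For the
rest of this section, $G$ is an arbitrary group, $Z$ is an arbitrary abelian
group, and $Q=G\times_\mu Z$ is universally flexible.

\subsection{Forms on the augmentation ideal}

Let $I$ be the ideal of $\mathbb ZG$ spanned by the elements $\bar x=x-1$. As
in Fox's free differential calculus \cite{Fox}, we treat $I$ as a left module
and make frequent use of the rules
\begin{displaymath}
    \overline{xy}=\bar x+x\bar y,\qquad \xi x=\xi+\xi\bar x
    \qquad(x,\,y\in G,\ \xi\in I).
\end{displaymath}
Let $m(a,b)=\mu(a,b^{-1})$ for $a$, $b\in G$, and extend $m$ biadditively to
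$\mathbb ZG$. For $x\in G$ and $\xi$, $\eta\in I$, define a function
$U_x(\xi,\eta):G\times G\to Z$ by
\begin{displaymath}
    U_x(\xi,\eta)(a,b)=m(a\xi x,\,b\eta x)-m(a\xi,\,b\eta).
\end{displaymath}
Then $U_x$ is biadditive and
\begin{equation}\label{Eq:Cocycle}
    U_{xy}(\xi,\eta)=U_x(\xi,\eta)+U_y(\xi x,\eta x).
\end{equation}
The linear extension of the inversion of $G$ sends $b\bar v$ to $-\bar
v(bv)^{-1}$. Therefore
\begin{equation}\label{Eq:UDefect}
    U_x(\bar v,\bar v)(a,b)=-\Delta(a,(bv)^{-1},v,x),
\end{equation}
and \eqref{Eq:E} says that $U_x(\bar v,\bar vx^{-1})=0$ for all $v$, $x\in G$.

The group $G$ has two commuting left actions on functions $F:G\times G\to Z$,
namely $(p\cdot F)(a,b)=F(ap,b)$ and $(p*F)(a,b)=F(a,bp)$. Clearly,
$U_x(p\xi,\eta)=p\cdot U_x(\xi,\eta)$ and $U_x(\xi,p\eta)=p*U_x(\xi,\eta)$. The
additive group $M$ generated by all functions $U_x(\xi,\eta)$ is thus invariant
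under both actions.

\begin{lemma}\label{Lm:Bilinear}
The two actions agree on $M$, and they make $M$ a $\mathbb ZG$-module on which
$G'$ acts trivially. For $x\in G$, $\xi$, $\eta\in I$ and $r$, $s\in\mathbb ZG$
we have $U_x(r\xi,s\eta)=rsU_x(\xi,\eta)$ and
\begin{equation}\label{Eq:Alt}
    U_x(\xi x,\xi)=0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$ and put $T(\xi,\eta)=U_x(\xi,\eta x^{-1})$. Then $T(\bar v,\bar v)=0$
for all $v\in G$. Since $\bar u-\bar v=v\,\overline{v^{-1}u}$, also $T(\bar
u-\bar v,\bar u-\bar v)=0$. Hence $T$ is alternating on $I$, which is
\eqref{Eq:Alt}. It follows that
\begin{displaymath}
    p\cdot T(\xi,\eta)=T(p\xi,\eta)=-T(\eta,p\xi)=-p*T(\eta,\xi)=p*T(\xi,\eta).
\end{displaymath}
As $T$ and $U_x$ have the same set of values, the actions agree on $M$. They
also commute with each other, so $G'$ acts trivially.
\end{proof}

Scalars from $\mathbb ZG$ can therefore be permuted freely when they act on
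$M$. Put
\begin{displaymath}
    \ell_x(\xi)=U_x(\bar x,\xi),\qquad \beta(v,x)=U_x(\bar v,\bar v).
\end{displaymath}

\begin{lemma}\label{Lm:Ell}
For all $x$, $y\in G$ and $\xi\in I$:
\begin{enumerate}
\item[(i)] $\ell_x(\bar x)=0$ and $U_x(\xi,\xi)=-\xi\ell_x(\xi)$,
\item[(ii)] $x$ fixes $\ell_x(\xi)$, and $U_x(\xi,\bar x)=-\ell_x(\xi)$,
\item[(iii)] $\xi\bigl(U_x(\bar y,\xi)+yU_y(\bar x,\xi)\bigr)=-\xi^2\ell_x(\bar y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\xi=\bar x$, \eqref{Eq:Alt} reads $x\ell_x(\bar x)=0$. The rest of (i) is
\eqref{Eq:Alt} with $\xi x$ expanded as $\xi+\xi\bar x$. Linearizing (i), we get
\begin{equation}\label{Eq:Polar}
    U_x(\xi,\eta)+U_x(\eta,\xi)=-\xi\ell_x(\eta)-\eta\ell_x(\xi),
\end{equation}
and the case $\eta=\bar x$ gives $U_x(\xi,\bar x)=-x\ell_x(\xi)$.

By \eqref{Eq:Alt} and \eqref{Eq:Cocycle},
\begin{displaymath}
    0=U_{xy}(\xi y,\xi x^{-1})=U_x(\xi+\xi\bar y,\,\xi x^{-1})
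        +U_y(\xi y+\xi y\bar x,\,\xi).
\end{displaymath}
Since $U_x(\xi,\xi x^{-1})=0=U_y(\xi y,\xi)$, this reduces to
\begin{equation}\label{Eq:Three}
    \xi\bigl(U_x(\bar y,\xi x^{-1})+yU_y(\bar x,\xi)\bigr)=0.
\end{equation}
For $\xi=\bar y$ the first summand vanishes, and we are left with $\bar
yy^2\ell_y(\bar x)=0$. The elements $\bar x$ span $I$, so $y$ fixes all values
of $\ell_y$, and (ii) follows.

Finally, $\xi x^{-1}=\xi-\xi x^{-1}\bar x$, so $U_x(\bar y,\xi x^{-1})=U_x(\bar
y,\xi)+\xi\ell_x(\bar y)$ by (ii). This turns \eqref{Eq:Three} into (iii).
\end{proof}

A mapping on $G\times G$ is \emph{biadditive} if it is a homomorphism in each
argument, and \emph{alternating} if it vanishes on the diagonal.

\begin{lemma}\label{Lm:Beta}
The following hold:
\begin{enumerate}
\item[(i)] $2\beta(x,y)=0$, and both $x$ and $y$ fix $\beta(x,y)$,
\item[(ii)] $\beta:G\times G\to M$ is alternating, symmetric and biadditive,
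\item[(iii)] $U_x(\xi,\eta)=-U_x(\eta,\xi)$ and $\xi\ell_x(\eta)=-\eta\ell_x(\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use parts (i) and (ii) of Lemma \ref{Lm:Ell} without comment. They show that
$\beta(v,x)=-\bar v\ell_x(\bar v)$, that $x$ fixes this element, and that
$\beta(x,x)=0$.

(i) Lemma \ref{Lm:Ell}(iii) with $y=x$ and $\xi=\bar v$ gives $2\beta(v,x)=0$.
With $\xi=\bar x$ and $y$ arbitrary, it gives $\bar x\beta(x,y)=0$.

(ii) Let $v^x=x^{-1}vx$. As $\bar vx=x\,\overline{v^x}$, \eqref{Eq:Cocycle}
yields
\begin{equation}\label{Eq:BetaCocycle}
    \beta(v,xy)=\beta(v,x)+U_y(\bar vx,\bar vx)=\beta(v,x)+x^2\beta(v^x,y).
\end{equation}
Next, $\beta(xy,x)=-(xy-1)\ell_x(\bar x+x\bar y)=-\bar y\ell_x(\bar
y)=\beta(y,x)$. Hence
\begin{displaymath}
    0=\beta(xy,xy)=\beta(xy,x)+x^2\beta(yx,y)=\beta(y,x)+\beta(x,y),
\end{displaymath}
and $\beta$ is symmetric by (i).

We have $U_x(\bar vx,\bar vx)=-\bar vx\,\ell_x(\bar v+\bar v\bar
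x)=\beta(v,x)$. The first equality in \eqref{Eq:BetaCocycle} then gives
$\beta(v,x^2)=0$ for all $v$, $x$, and the second gives
$\beta(v,xy^2)=\beta(v,x)$. This has two consequences. Firstly, both $x$ and
$xy^2$ fix $\beta(v,x)$, so all squares fix all values of $\beta$. Secondly,
$\beta(v,x)$ depends only on the coset of $x$ modulo the subgroup generated by
squares, and this subgroup contains $G'$. By symmetry,
$\beta(v^x,y)=\beta(v,y)$. Now \eqref{Eq:BetaCocycle} reads
$\beta(v,xy)=\beta(v,x)+\beta(v,y)$.

(iii) From $\overline{uv}=\bar u+u\bar v$ we obtain
\begin{displaymath}
    \beta(uv,x)=\beta(u,x)+u^2\beta(v,x)
        +u\bigl(U_x(\bar u,\bar v)+U_x(\bar v,\bar u)\bigr).
\end{displaymath}
Since $u^2$ fixes $\beta(v,x)$, the last summand vanishes by (ii). This proves
the first identity, and \eqref{Eq:Polar} gives the second.
\end{proof}

\begin{lemma}\label{Lm:Constant}
Every $\beta(x,y)$ is a constant function on $G\times G$.
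\end{lemma}
\begin{proof}
By Lemma \ref{Lm:Bilinear}, it suffices to show that $\delta(x,y,z)=\bar
z\beta(x,y)$ vanishes for all $x$, $y$, $z\in G$. Since $yz$ fixes
$\beta(x,yz)=\beta(x,y)+\beta(x,z)$, we have $\delta(x,y,z)+\delta(x,z,y)=0$.
Together with Lemma \ref{Lm:Beta}, this shows that $\delta$ is symmetric and
additive in all three arguments, and vanishes when two of them coincide.

Write $\delta$ for $\delta(x,y,z)$. Then $2\delta=0$, and $x$, $y$, $z$ fix
$\delta$. By Lemma \ref{Lm:Beta}(iii),
\begin{equation}\label{Eq:D1}
    \bar z^2\ell_x(\bar y)=-\bar y\bar z\ell_x(\bar z)=\bar y\beta(z,x)=\delta.
\end{equation}
Lemma \ref{Lm:Ell}(iii) with $\xi=\bar z$ thus becomes $\bar z(U_x(\bar y,\bar
z)+yU_y(\bar x,\bar z))=\delta$. Interchange $x$ and $y$, multiply by $y$, and
subtract the original equation. The result is $\bar z(xy-1)U_x(\bar y,\bar
z)=0$. After interchanging $y$ and $z$ and using Lemma \ref{Lm:Beta}(iii), we
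have
\begin{equation}\label{Eq:D2}
    \bar y(xz-1)U_x(\bar y,\bar z)=0.
\end{equation}
Now replace $z$ with $xz$ in \eqref{Eq:D2}. As $U_x(\bar
y,\overline{xz})=-\ell_x(\bar y)+xU_x(\bar y,\bar z)$, we get
\begin{displaymath}
    x\bar y(x^2z-1)U_x(\bar y,\bar z)=\bar y(x^2z-1)\ell_x(\bar y)
    =\bar z\bar y\ell_x(\bar y)=\delta.
\end{displaymath}
By \eqref{Eq:D2}, the factor $x^2z-1$ on the left can be replaced with $\bar
x$. Hence
\begin{equation}\label{Eq:D3}
    \bar x\bar y\,U_x(\bar y,\bar z)=\delta.
\end{equation}

We finish by computing $\bar x\bar y\,\ell_{xy}(\bar z)$ in two ways. By
\eqref{Eq:Cocycle} and $\overline{xy}\,x=x(\bar y+y\bar x)$,
\begin{displaymath}
    \ell_{xy}(\bar z)=\ell_x(\bar z)+xU_x(\bar y,\bar z)+x\ell_y(\bar zx)
    +xyU_y(\bar x,\bar z)+xy\bar z\beta(x,y).
\end{displaymath}
Multiplication by $\bar x\bar y$ annihilates the first, third and fifth
summands, and it sends each of the other two to $\delta$, by \eqref{Eq:D3}. So
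$\bar x\bar y\,\ell_{xy}(\bar z)=2\delta=0$. On the other hand, $y$ acts on
$\ell_{xy}(\bar z)$ as $x^{-1}$, and \eqref{Eq:D1} gives
\begin{displaymath}
    \bar x\bar y\,\ell_{xy}(\bar z)=-x^{-1}\bar x^2\ell_{xy}(\bar z)
    =-x^{-1}\delta(xy,z,x)=\delta.
\end{displaymath}
Thus $\delta=0$.
\end{proof}

From now on we identify constant functions with elements of $Z$.

\begin{theorem}\label{Th:Form}
Let $G$ be a group and let $Q=G\times_\mu Z$ be universally flexible. Then
there is an alternating biadditive mapping $\beta:G\times G\to Z$ with
$2\beta=0$ such that $\Delta(a,b,v,g)=\beta(v,g)$ for all $a$, $b$, $v$, $g\in
G$. If $p$, $q\in Q$ project onto $x$, $y\in G$, then
\begin{equation}\label{Eq:Inverse}
    (pq)^{-1}=(q^{-1}p^{-1})\,\beta(x,y).
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is middle Bol,
\item[(ii)] $Q$ has the AAIP,
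\item[(iii)] $\beta=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from \eqref{Eq:UDefect} and Lemmas \ref{Lm:Beta} and
\ref{Lm:Constant}. The rectangles $(1,(pq)^{-1};pq,1)$ and
$(p,q^{-1};q,p^{-1})$ are matched, and their fourth entries are $(pq)^{-1}$ and
$q^{-1}p^{-1}$. They project onto \eqref{Eq:BolPair} with $a=1$, $b=xy$,
$v=(xy)^{-1}$, $g=x$. By Lemma \ref{Lm:Extension}(i), the fourth entries differ
by $\beta((xy)^{-1},x)=\beta(x,y)$. This is \eqref{Eq:Inverse}, and the
equivalences follow from it and from Proposition \ref{Pr:Group}.
\end{proof}

\subsection{Possible orders}

\begin{theorem}\label{Th:Orders}
For a positive integer $N$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] there is a universally flexible loop $Q$ of order $N$ such that
$Q/Z(Q)$ is a group and $Q$ is not middle Bol,
\item[(ii)] $64$ divides $N$.
\end{enumerate}
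\end{theorem}
\begin{proof}
If (ii) holds, take the direct product of $Q_{64}$ with a cyclic group.

Assume (i) and write $Q=G\times_\mu Z$, where $Z=Z(Q)$. By Theorem
\ref{Th:Form}, there are $x$, $y\in G$ such that $h=\beta(x,y)$ is an
involution. Let $H=\langle x,y\rangle$, $\tau=\ell_y(\bar x)$ and
$\tau'=\ell_x(\bar y)$. Lemma \ref{Lm:Ell} gives
\begin{displaymath}
    x\tau=\tau+h,\qquad y\tau=\tau,\qquad x\tau'=\tau',\qquad y\tau'=\tau'+h.
\end{displaymath}
Hence $H$ acts on the subgroup $D\le M$ generated by $\tau$, $\tau'$, $h$ as a
Klein group. The kernel $K$ of this action has index $4$ in $H$, and it
contains $x^2$, $y^2$ and $c=xyx^{-1}y^{-1}$.

For $w\in H$, let
\begin{displaymath}
    \Phi(w)=\bigl(U_y(\bar y,\bar w),\ U_x(\bar w,\bar y),\
        U_y(\bar w,\bar x),\ U_x(\bar x,\bar w)\bigr).
\end{displaymath}
Then $\Phi(uw)=\Phi(u)+u\Phi(w)$, $\Phi(x)=(\tau,\tau',h,0)$ and
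$\Phi(y)=(0,h,\tau,\tau')$. It follows that $\Phi$ takes values in $D^4$ and
restricts to a homomorphism on $K$. We calculate
\begin{align*}
    \Phi(x^2)&=(1+x)\Phi(x)=(2\tau+h,\,2\tau',\,0,\,0),\\
    \Phi(y^2)&=(1+y)\Phi(y)=(0,\,0,\,2\tau,\,2\tau'+h),\\
    \Phi(c)&=\bar x\Phi(y)-\bar y\Phi(x)=(0,\,h,\,h,\,0).
\end{align*}
Let $\pi$ be the projection of the finite abelian group $M$ onto its Sylow
$2$-subgroup, applied coordinatewise. Then $\pi(h)=h$, and $S=\pi\Phi(K)$ is a
$2$-group such that $4\,|S|\,|Z|$ divides $|Q|$.

Since $\pi(2\tau+h)\ne\pi(2\tau)$, at least one of $\pi\Phi(x^2)$,
$\pi\Phi(y^2)$ is nonzero, and neither of them equals $\pi\Phi(c)$. Thus
$|S|\ge4$, and we are done if $4$ divides $|Z|$. Otherwise the Sylow
$2$-subgroup of $Z$ is $\{0,h\}$, so $\pi(2\tau)=\pi(2\tau')=0$. Then $S$
contains $(h,0,0,0)$, $(0,0,0,h)$ and $(0,h,h,0)$, and $|S|\ge8$.
\end{proof}

\section{Nilpotent loops of odd order}\label{Sc:Odd}

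When $Q/Z(Q)$ is not associative, the group ring is no longer available, and we
return to rectangles.

Let $P$ be a middle Bol loop and $e\in P$. Let $\sigma$ be as in
\eqref{Eq:Sigma}, so that $\sigma(e)=e$. Consider the involution
\begin{displaymath}
    \theta:P\times P\to P\times P,\qquad \theta(r,s)=(e/s,\,r\ld e),
\end{displaymath}
which is known in the theory of $3$-nets as a Bol reflection. Call a function
$\varphi$ on $P\times P$ \emph{trivial} if $\varphi(r,s)$ depends only on $rs$.
If $P$ is universally flexible, trivial functions are elastic.

\begin{lemma}\label{Lm:Transitive}
Let $P$ be a universally flexible nilpotent loop of odd order, and $e\in P$. If
$a'd'=c'b'$ in $P$, there is an elastic pair $(a,a';d,d')$, $(c,c';b,b')$ with
first entry $e$.
\end{lemma}
\begin{proof}
Define $\Psi:P^3\to P^3$ by $\Psi(a,a',b)=(a',b',a'd')$, where $b'$, $d'$ are
given by \eqref{Eq:Elastic} with $w=e$. Since elastic pairs close, the triple
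$(a',b',a'd')$ determines $d'$ and $c'$. We must therefore show that $\Psi$ is
onto or, equivalently, one-to-one.

We use induction on the nilpotency class. Two triples with the same image agree
modulo $Z(P)$, by the induction assumption applied to $P/Z(P)$. Hence they are
of the form $(a,a',b)$ and $(ax,a'x',by)$ with $x$, $x'$, $y\in Z(P)$. By
\eqref{Eq:Elastic}, their images differ by the factors
\begin{displaymath}
    x',\qquad x^{-1}x'y,\qquad (x^{-1}x')^2.
\end{displaymath}
All three must be equal to $1$. As $|Z(P)|$ is odd, $x=x'=y=1$.
\end{proof}

\begin{lemma}\label{Lm:Trivial}
Let $P$ be a universally flexible, middle Bol, nilpotent loop of odd order, let
$e\in P$, and let $Z$ be an abelian group of odd order. Suppose that
$\varphi:P\times P\to Z$ is elastic, $\varphi\theta=\varphi$, and
$\varphi(r,s)=0$ whenever $rs=e$. Then $\varphi$ is trivial.
\end{lemma}
\begin{proof}
We proceed by induction on $|P|$, and we can assume that $C=Z(P)\ne1$. If
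$R=(r,r';s,s')$ is symmetric about $e$, then $(r',s')=\theta(r,s)$, and so
\begin{equation}\label{Eq:Twice}
    \varphi[R]=2\varphi(r,s).
\end{equation}
For $z\in C$, the rectangle $(rz,r'z;sz^{-1},s'z^{-1})$ is also symmetric about
$e$, and it forms an elastic pair with $R$. Since $|Z|$ is odd,
\eqref{Eq:Twice} gives
\begin{equation}\label{Eq:Shift}
    \varphi(rz,sz^{-1})=\varphi(r,s)\quad\text{for all $r$, $s\in P$, $z\in C$.}
\end{equation}

Put $k_z(r,s)=\varphi(rz,s)-\varphi(r,s)$. We claim that $k_z$ is trivial for
every $z\in C$. First let $rs=r_1s_1=e$. The rectangles $(rz,r;s,sz^{-1})$ and
$(r_1z,r_1;s_1,s_1z^{-1})$ are symmetric about $e$ and form an elastic pair.
By \eqref{Eq:Twice}, $\varphi(rz,s)=\varphi(r_1z,s_1)$, that is,
\begin{equation}\label{Eq:OnLine}
    k_z(r,s)=k_z(r_1,s_1)\quad\text{whenever $rs=r_1s_1=e$.}
\end{equation}
Now let $a'd'=c'b'$ be arbitrary, and let $R_1=(a,a';d,d')$, $R_2=(c,c';b,b')$
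be the elastic pair provided by Lemma \ref{Lm:Transitive}. Multiply all primed
elements by $z$ and all unprimed elements by $z^{-1}$. The result is another
elastic pair $(R_1^+,R_2^+)$, and by \eqref{Eq:Shift},
\begin{align*}
    \varphi[R_1^+]-\varphi[R_1]&=k_{z^{-2}}(a,d)+k_{z^2}(a',d'),\\
    \varphi[R_2^+]-\varphi[R_2]&=k_{z^{-2}}(c,b)+k_{z^2}(c',b').
\end{align*}
The left hand sides agree, and $ad=cb=e$. Hence $k_{z^2}(a',d')=k_{z^2}(c',b')$
by \eqref{Eq:OnLine}. Every element of $C$ is a square, and the claim follows.

Let $\varphi_1(r,s)=\varphi(r,s)-\varphi(1,rs)$. By \eqref{Eq:Shift} and the
claim,
\begin{displaymath}
    \varphi_1(r,sz)=\varphi_1(rz,s)=\varphi_1(r,s)+k_z(r,s)-k_z(1,rs)=\varphi_1(r,s).
\end{displaymath}
Thus $\varphi_1$ depends only on cosets modulo $C$, and the same is true of
$\varphi_2=(\varphi_1+\varphi_1\theta)/2$. We have $\varphi_2\theta=\varphi_2$
and
\begin{displaymath}
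    \varphi(r,s)-\varphi_2(r,s)=\bigl(\varphi(1,rs)+\varphi(1,\sigma(rs))\bigr)/2.
\end{displaymath}
The right hand side is trivial and vanishes when $rs=e$. Hence $\varphi_2$ is
elastic and vanishes when $rs=e$.

The loop $P/C$ is universally flexible and middle Bol by Lemma
\ref{Lm:Extension}, and its elastic pairs lift to $P$. So $\varphi_2$ induces a
function on $P/C\times P/C$ that satisfies the assumptions of the lemma, with
$eC$ in place of $e$. By induction, $\varphi_2$ is trivial, and therefore so is
$\varphi$.
\end{proof}

\begin{theorem}\label{Th:Odd}
Every universally flexible nilpotent loop of odd order is middle Bol.
\end{theorem}
\begin{proof}
Let $Q\ne1$ be such a loop, and write $Q=P\times_\mu Z$, where $Z=Z(Q)$. By
Lemma \ref{Lm:Extension}, $P$ is universally flexible and $\mu$ is elastic. By
induction on the order, $P$ is middle Bol. Fix $e\in P$ and let
\begin{displaymath}
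    \varphi(r,s)=\mu[(r,\,e/s;\,s,\,r\ld e)]
    =\mu(r,s)+\mu\theta(r,s)-\mu(e/s,s)-\mu(r,r\ld e).
\end{displaymath}
In view of \eqref{Eq:Symmetric} and Lemma \ref{Lm:Extension}(iii), it suffices
to show that $\varphi$ is trivial. It is immediate that $\varphi\theta=\varphi$
and that $\varphi(r,s)=0$ when $rs=e$. By Lemma \ref{Lm:Trivial}, we only need
to check that $\varphi$ is elastic. Functions of $r$ alone or of $s$ alone are
elastic, so it remains to consider $\mu\theta$.

For $R=(a,a';b,b')$, let $R^\theta=(e/b,\,e/b';\,a\ld e,\,a'\ld e)$. Then
$(\mu\theta)[R]=\mu[R^\theta]$, and the entries of $R^\theta$ are $\sigma(ab)$,
$\sigma(ab')$, $\sigma(a'b)$, $\sigma(a'b')$. Let $R_1=(a,a';d,d')$,
$R_2=(c,c';b,b')$ be an elastic pair. Then $(R_2^\theta,R_1^\theta)$ is
matched, and it is elastic because
\begin{displaymath}
    (e/b')(a\ld e)=\sigma(ab')=\sigma(a'b)=(e/b)(a'\ld e).
\end{displaymath}
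Hence $(\mu\theta)[R_1]=\mu[R_1^\theta]=\mu[R_2^\theta]=(\mu\theta)[R_2]$.
\end{proof}

\section{Open problems}\label{Sc:Open}

Theorems \ref{Th:Form} and \ref{Th:Orders} answer all of the following
questions in the negative when $Q/Z(Q)$ is a group, and Theorem \ref{Th:Odd}
does the same for (ii) when $Q$ is nilpotent. We do not know the answers in
general.

\begin{problem}
Let $Q$ be a finite universally flexible loop that is not middle Bol.
\begin{enumerate}
\item[(i)] Is it possible that $Q$ has fewer than $64$ elements?
\item[(ii)] Is it possible that $Q$ has odd order?
\item[(iii)] Can $Q$ itself have the AAIP?
\item[(iv)] Can the identity $(x^2y)^{-1}=y^{-1}(x^2)^{-1}$ fail in $Q$?
\item[(v)] Can the center of $Q$ be trivial?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} M.~A.~Akivis and A.~M.~Shelekhov, \emph{Geometry and Algebra of
Multidimensional Three-Webs}, Kluwer, Dordrecht, 1992.

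\bibitem{Belousov} V.~D.~Belousov, \emph{Foundations of the Theory of
Quasigroups and Loops} (Russian), Nauka, Moscow, 1967.

\bibitem{Bruck} R.~H.~Bruck, \emph{A Survey of Binary Systems}, Springer,
Berlin, 1971.

\bibitem{Csorgo} P.~Cs\"org\H{o}, \emph{Abelian inner mappings and nilpotency
class greater than two}, European J. Combin. \textbf{28} (2007), 858--867.

\bibitem{DV} A.~Dr\'apal and P.~Vojt\v{e}chovsk\'y, \emph{Explicit
constructions of loops with commuting inner mappings}, European J. Combin.
\textbf{29} (2008), 1662--1681; arXiv:1509.05706.

\bibitem{DS} K.~R.~Dzhukashev and A.~M.~Shelekhov, \emph{Multidimensional
smooth loops with universal elasticity}, Sb. Math. \textbf{206} (2015), no.~5.

\bibitem{Fox} R.~H.~Fox, \emph{Free differential calculus. I}, Ann. of Math.
(2) \textbf{57} (1953), 547--560.

\bibitem{Problems} M.~K.~Kinyon, \emph{Universally flexible loop that is not
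middle Bol}, problem proposed at Loops~'03, Prague, 2003; recorded in
\emph{List of problems in loop theory and quasigroup theory}, Wikipedia.

\bibitem{Shelekhov} A.~M.~Shelekhov, \emph{Analytic solutions of the functional
equation $(xy)x=x(yx)$} (Russian), Mat. Zametki \textbf{50} (1991), no.~4.

\bibitem{Syrbu94} P.~Syrbu, \emph{Loops with universal elasticity}, Quasigroups
Related Systems \textbf{1} (1994), 57--65.

\bibitem{Syrbu96} P.~Syrbu, \emph{On loops with universal elasticity},
Quasigroups Related Systems \textbf{3} (1996), 41--54.

\end{thebibliography}

\end{document}
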